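\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\SHF}{\mathscr Z}
\newcommand{\dif}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The stochastic heat flow at large frequency]{The Fourier coefficients and the quadratic variation of the critical two-dimensional stochastic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical two-dimensional stochastic heat flow is the scaling limit of planar directed polymers in the critical window. At a fixed time it is a singular random measure. We prove that its Fourier coefficient at frequency $\xi$, multiplied by $|\xi|$, converges in law to a complex normal variable whose conditional variance is a renormalized square of the flow. We also find the exact almost sure decay rate $|\xi|^{-1}\sqrt{\log|\xi|}$, with its constant. This determines the Fourier dimension and the $L^2$-Besov regularity of the flow. Finally, we show that the renormalized square is the time derivative of the quadratic variation of the flow, which answers a question of Nakashima.
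\end{abstract}

\maketitle

\section{Introduction}

The critical two-dimensional stochastic heat flow (SHF) gives a meaning to the equation $\partial_tu=\frac12\Delta u+\beta u\dot W$ on $\R^2$, where $\dot W$ is space-time white noise. Caravenna, Sun and Zygouras \cite{CSZ23} constructed it as a limit of directed polymers. We use the normalization of Tsai \cite{Tsai}, who characterized it axiomatically. The SHF depends on a parameter $\theta\in\R$, and it consists of random measures $\SHF_{s,t}$ on $\R^2\times\R^2$, indexed by $s\le t$, with
\[
 \E\,\SHF_{s,t}(\mathrm dx,\mathrm dy)=p_{t-s}(x-y)\dif x\dif y,
 \qquad p_a(x)=\frac{e^{-|x|^2/(2a)}}{2\pi a}.
\]
We write $P_a$ for convolution with $p_a$.

Fix $\theta$ and a bounded continuous initial condition $g\ge0$, with $g\not\equiv0$. The solution at time $t$ is the random measure $Z_t$ on $\R^2$ given by $Z_t(f)=\SHF_{0,t}(g\otimes f)$. Its localized Fourier coefficients are
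\[
 Z_t(\varphi e_\xi)=\int\varphi(x)e^{i\xi\cdot x}\,Z_t(\mathrm dx),\qquad \xi\in\R^2,
\]
where $e_\xi(x)=e^{i\xi\cdot x}$ and $\varphi$ is a complex Schwartz function.

The structure of $Z_t$ at a given time is one of the open directions listed in \cite[Section 11.2]{CSZ24}. It was shown in \cite{CSZ25} that $Z_t$ is almost surely singular, and that it lies in every H\"older space of negative order. Finer results describe the mass of small balls: its moments \cite{LZ}, its log-normal fluctuations \cite{GT} and its intermittency \cite{GN}. A renormalized logarithm of $Z_t$ was constructed in \cite{KPZ}. The covariance of the SHF is explicit, and it shows that $\E|Z_t(\varphi e_\xi)|^2$ has order $|\xi|^{-2}$. This does not determine the typical size of the coefficient. Indeed, the average of $Z_t$ over a shrinking ball tends to zero in probability while its second moment diverges. To our knowledge, neither a limit law nor the almost sure decay rate of the Fourier coefficients was known.

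Both are governed by the \emph{renormalized square}
\begin{equation}\label{eq:square}
 \rho_t(\psi)=\lim_{a\to0}\frac{4\pi}{\log(1/a)}\int\big(P_aZ_t(u)\big)^2\psi(u)\dif u .
\end{equation}
We prove in Theorem \ref{th:qv} that this limit exists at each fixed $t>0$ and defines a random measure of full support. Our first result is the limit law.

\begin{theorem}[Limit law]\label{th:clt}
For every $t>0$ and every Schwartz function $\varphi$,
\[
 |\xi|\,Z_t(\varphi e_\xi)\xrightarrow[|\xi|\to\infty]{d}\sqrt{\rho_t(|\varphi|^2)}\;\mathcal N,
\]
where $\mathcal N$ is a standard complex normal variable independent of the flow. More generally, for Schwartz functions $\varphi_1,\dots,\varphi_m$, the vector $(|\xi|Z_t(\varphi_je_\xi))_{j\le m}$ converges stably to a vector $(\mathcal W_j)_{j\le m}$ which, given the flow, is centred Gaussian with
\[
 \E[\mathcal W_j\overline{\mathcal W_k}\mid\SHF]=\rho_t(\varphi_j\overline{\varphi_k}),
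 \qquad \E[\mathcal W_j\mathcal W_k\mid\SHF]=0 .
\]
\end{theorem}

\noindent Stable convergence means convergence in law conditionally on any event of positive probability. The choice $\varphi_j=\varphi e_{\zeta_j}$ gives the joint limit of the coefficients at the neighbouring frequencies $\xi+\zeta_j$.

Mixed normal limits for Fourier coefficients are known for Gaussian multiplicative chaos \cite{GV} and for holomorphic multiplicative chaos \cite{NPS,NPSV}. As in \cite{NPSV}, we write the coefficient as a martingale and identify its bracket with the help of conditional expectations. In those models the limiting variance is supplied by the theory of Gaussian multiplicative chaos. The SHF is not such a chaos \cite{CSZ23b}, and its limiting variance has to be constructed.

\subsection{Almost sure decay}

Garban and Vargas \cite{GV} raised the problem of the almost sure decay rate for Gaussian multiplicative chaos, and the exponent was found in \cite{LQT}. For the SHF we obtain the exponent, the logarithmic correction and the constant.

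\begin{theorem}[Exact decay]\label{th:decay}
For every $t>0$ and every Schwartz function $\varphi$, almost surely
\begin{equation}\label{eq:lil}
 \lim_{R\to\infty}\ \sup_{R\le|\xi|\le2R}\frac{|\xi|\,|Z_t(\varphi e_\xi)|}{\sqrt{\log R}}
 =\sqrt{2\rho_t(|\varphi|^2)}
\end{equation}
and, along the integers,
\begin{equation}\label{eq:energy}
 \lim_{k\to\infty}\int_{2^k\le|\xi|\le2^{k+1}}|Z_t(\varphi e_\xi)|^2\dif\xi
 =2\pi\log2\;\rho_t(|\varphi|^2).
\end{equation}
\end{theorem}

Recall that the Fourier dimension of a finite measure $\mu$ on $\R^2$ is the supremum of the $\alpha\le2$ for which $\widehat\mu(\xi)=O(|\xi|^{-\alpha/2})$.

\begin{corollary}\label{cor}
Let $t>0$, and let $\varphi\in C_c^\infty(\R^2)$ be nonnegative and nonzero. Almost surely the singular measure $\mu=\varphi Z_t$ has the following properties.
\begin{enumerate}
\item It has Fourier dimension $2$.
\item It belongs to the Besov space $B^0_{2,q}$ if and only if $q=\infty$.
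\item The convolution $\mu*\mu$ belongs to $H^\alpha(\R^2)$ if and only if $\alpha<1$.
\item Its orthogonal projections onto all lines have densities, and these lie in $H^\alpha(\R)$ for every $\alpha<1/2$.
\end{enumerate}
\end{corollary}

\subsection{The quadratic variation}

Let $f\in C_c^2(\R^2)$ be real. If $g$ has compact support, we also allow $f\in C_b^2(\R^2)$. Nakashima \cite[Theorem 1.3]{Nak} proved that
\[
 M_t(f)=Z_t(f)-Z_0(f)-\frac12\int_0^tZ_r(\Delta f)\dif r
\]
is a continuous martingale. He identified $\langle M(f)\rangle_t$ as the limit of the expression in \eqref{eq:square}, with $\psi=f^2$, after integration over time. Chen \cite{Chen} gave another description of the quadratic variation. Whether $\langle M(f)\rangle_t$ is absolutely continuous in $t$ is posed as an open problem in \cite[Remark 1.9]{Nak}. The answer is yes.

\begin{theorem}[Renormalized square]\label{th:qv}
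There is a vaguely continuous process $(\rho_t)_{t>0}$ of random Radon measures on $\R^2$ with the following properties.
\begin{enumerate}
\item For $t>0$ and $\psi\in L^1\cap L^2$, the limit \eqref{eq:square} holds in $L^1(\P)$, and $\rho_t(\psi)$ has moments of all orders.
\item For each $t>0$, the measure $\rho_t$ has full support almost surely.
\item For $f$ as above, almost surely $\langle M(f)\rangle_t=\int_0^t\rho_r(f^2)\dif r$ for all $t\ge0$.
\end{enumerate}
In particular $\langle M(f)\rangle$ is absolutely continuous, and for $f\in C_c^2$ it is continuously differentiable on $(0,\infty)$.
\end{theorem}

The three theorems are linked as follows. The heat semigroup erases frequency $\xi$ in a time of order $|\xi|^{-2}$, so only the last instants before $t$ contribute to $Z_t(\varphi e_\xi)$. Its conditional variance is therefore determined by the derivative of the quadratic variation at $t$. The main estimate, Lemma \ref{le:rho}, says that this derivative is already known at time $t-\delta$, up to an error which is a power of $\delta$. The power saving allows us to compare polynomially many coefficients at once with a Gaussian vector.

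\section{Preliminaries from \texorpdfstring{\cite{Tsai}}{Tsai} and the second moment formula}\label{sec:prelim}

By linearity we may assume that $g\le1$. We write $\langle f,f'\rangle=\int ff'$, without conjugation, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. For functions on $\R^2$ we use the norm
\[
 \|\psi\|_*=\|\psi\|_{L^1}+\|\psi\|_{L^2},
\]
for which $P_a$ is a contraction. All times and heat kernel parameters lie in a bounded interval $[0,T]$, with $T\ge1$ arbitrary. Exponents $p\in[2,\infty)$ and $\eta\in(0,1/2)$ are also arbitrary. Constants $C$ may depend on $\theta,T,p,\eta$ and on any fixed Schwartz functions. We put $w(x)=(1+|x|)^{-3}$, so that $w\le CP_aw$ for $0\le a\le T$.

Let $\F_s$ be the completed $\sigma$-field generated by $\{\SHF_{a,b}:0\le a\le b\le s\}$, and let
\[
 J(c)=4\pi\int_0^\infty\frac{c^{v-1}e^{\theta v}}{\Gamma(v)}\dif v .
\]
We use the following known results.

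\begin{enumerate}
\item[(S1)] \emph{Flow property} \cite{Tsai,CM}. The law of $\SHF$ is invariant under shifts of space and time, and $\SHF_{s,t}$ is independent of $\F_s$. For $0\le s<t$ define
\[
 Z^{s,\varepsilon}_t(f)=\SHF_{s,t}(P_\varepsilon Z_s\otimes f).
\]
If $g,f\in C_c$, then $Z_t^{s,\varepsilon}(f)\to Z_t(f)$ in probability as $\varepsilon\to0$. If $g\in C_c$, then $t\mapsto Z_t$ is continuous for the weak topology on finite measures \cite[Theorem 1.1]{Nak}.

\item[(S2)] \emph{Moments} \cite{GQT,Tsai}. For each $n$, the measure $\E\,\SHF_{0,t}^{\otimes n}$ is the kernel of a semigroup $Q_t$ on $\R^{2n}$, and $Q_t\ge P_t^{\otimes n}$ as kernels. For $n=2$ and deterministic $h,f,f'\ge0$,
\begin{multline}\label{eq:second}
 \E\big[\SHF_{0,t}(h\otimes f)\,\SHF_{0,t}(h\otimes f')\big]
 =\langle h,P_tf\rangle\langle h,P_tf'\rangle\\
 +\int_0^t\!\!\int_0^rJ(c)\big\langle(P_{r-c}h)^2,\,P_{c/2}(P_{t-r}f\,P_{t-r}f')\big\rangle\dif c\dif r .
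\end{multline}

\item[(S3)] \emph{Approximation} \cite{Tsai}. Mollify $\dot W$ in space at scale $\epsilon$ by a compactly supported kernel, and tune $\beta$ in the critical window. Then the fundamental solution on $[0,t]$ converges in law, for the vague topology, to $\SHF_{0,t}$ as $\epsilon\to0$.

\item[(S4)] \emph{Small balls} \cite{LZ}. For $g\equiv1$, $t>0$ and an integer $n\ge2$, the $n$-th moment of $\ell^{-2}Z_t(B(0,\ell))$ is at most $(\log\frac1\ell)^{\binom n2+o(1)}$ as $\ell\to0$.

\item[(S5)] \emph{Strict positivity} \cite{CT}; see also \cite{Nak2}. If $t>0$ and $f\in C_c$ is nonnegative and nonzero, then $Z_t(f)>0$ almost surely.
\end{enumerate}

The function $J$ is positive and continuous, and $J(c)\sim4\pi/(c\log^2c)$ as $c\to0$. It is therefore integrable at $0$ and $J(c)\le C/c$. Splitting the integral at $\delta/2$ gives, for fixed $0\le\alpha<1$,
\begin{equation}\label{eq:Jbound}
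 \int_0^\delta J(c)(\delta-c)^{-\alpha}\dif c\le C\delta^{-\alpha}.
\end{equation}
We also need the renewal identity (compare \cite[Section 8]{GQT})
\begin{equation}\label{eq:renewal}
 J(\sigma+v)=\int_0^\sigma\!\!\int_0^v\frac{J(c)J(c')}{4\pi(\sigma+v-c-c')}\dif c'\dif c,\qquad\sigma,v>0 .
\end{equation}
To check it, note that $J$ has Laplace transform $\widetilde J(\lambda)=4\pi/(\log\lambda-\theta)$ for $\lambda>e^\theta$. Both sides of \eqref{eq:renewal} are continuous, and their double Laplace transforms are the two sides of
\[
 \frac{\widetilde J(\lambda')-\widetilde J(\lambda)}{\lambda-\lambda'}
 =\widetilde J(\lambda)\widetilde J(\lambda')\,\frac{\log\lambda-\log\lambda'}{4\pi(\lambda-\lambda')}.
\]

\begin{lemma}\label{le:ball}
Uniformly in $u\in\R^2$, in the time parameters and in $0<\varepsilon\le1$,
\begin{equation}\label{eq:ball}
 \|P_aZ_t(u)\|_p+\|P_aZ^{s,\varepsilon}_t(u)\|_p\le Ca^{-\eta},
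 \qquad \|Z_t(w)\|_p+\|Z_t^{s,\varepsilon}(w)\|_p\le C .
\end{equation}
For Schwartz $f$, we have $Z_t^{s,\varepsilon}(f)\to Z_t(f)$ in $L^p(\P)$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
For $f\ge0$ and an integer $n\ge p$,
\[
 \E\big[Z_t^{s,\varepsilon}(f)^n\big]
 =\big\langle g^{\otimes n},Q_sP_\varepsilon^{\otimes n}Q_{t-s}f^{\otimes n}\big\rangle
 \le\big\langle 1,Q_{T+1}f^{\otimes n}\big\rangle .
\]
Here we used $g\le1=P_{T+1-t-\varepsilon}1$ and bounded both heat semigroups by $Q$. The same bound holds for $Z_t(f)$. So for the first estimate it suffices to treat $Z_{T+1}$ with $g\equiv1$.

The average of this measure over a disc of radius $\ell$ has $L^n(\P)$ norm at most $C\max(1,\ell^{-2\eta})$. This follows from (S4) for small $\ell$, and by covering for large $\ell$. The kernel $p_a$ is the mixture of the uniform densities on the discs $B(0,\ell\sqrt a)$ under the probability measure $\frac12\ell^3e^{-\ell^2/2}\dif\ell$. Minkowski's inequality gives the first estimate. The second follows from $w\le CP_1w$.

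Since $\E|Z_t^{s,\varepsilon}(f)|\le\langle g,P_{t+\varepsilon}|f|\rangle$, we may approximate $g$ and $f$ by compactly supported functions, uniformly in $\varepsilon$. Thus the convergence in (S1) holds for all our $g$ and $f$. By \eqref{eq:ball} it holds in every $L^p(\P)$.
\end{proof}

For $0\le s<r$, define an $\F_s$-measurable positive measure $\rho_{s,r}$ by
\begin{equation}\label{eq:rhosr}
 \rho_{s,r}(\psi)=\int_0^{r-s}J(c)\,\big\langle(P_{r-s-c}Z_s)^2,P_{c/2}\psi\big\rangle\dif c .
\end{equation}
By \eqref{eq:Jbound} and \eqref{eq:ball}, $\|\rho_{s,r}(\psi)\|_p\le C(r-s)^{-\eta}\|\psi\|_{L^1}$. The measure $\rho_{0,r}$ is deterministic and has density at most $C$.

\begin{lemma}\label{le:cond}
For Schwartz $f,f'$ and $0\le s<t$, we have $\E[Z_t(f)\mid\F_s]=Z_s(P_{t-s}f)$ and
\begin{equation}\label{eq:cond}
 \E[Z_t(f)Z_t(f')\mid\F_s]=Z_s(P_{t-s}f)\,Z_s(P_{t-s}f')
 +\int_s^t\rho_{s,r}(P_{t-r}f\,P_{t-r}f')\dif r .
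\end{equation}
For $\psi\in L^1$, the process $(\rho_{s,r}(\psi))_{0\le s<r}$ is a martingale.
\end{lemma}

\begin{proof}
Apply the first moment formula and \eqref{eq:second} conditionally on $\F_s$, with $h=P_\varepsilon Z_s$, and let $\varepsilon\to0$. The left sides converge by Lemma \ref{le:ball}. The right sides converge by \eqref{eq:ball} and dominated convergence. This proves the two formulas.

Take $f=f'=p_a(u-\cdot)$ in \eqref{eq:cond}, use $p_b^2=p_{b/2}/(4\pi b)$, and integrate against $\psi(u)$. We obtain
\begin{equation}\label{eq:condsq}
 \E\big[\langle(P_aZ_{s+\tau})^2,\psi\rangle\mid\F_s\big]
 =\langle(P_{a+\tau}Z_s)^2,\psi\rangle
 +\int_0^\tau\frac{\rho_{s,s+\tau-b}(P_{(a+b)/2}\psi)}{4\pi(a+b)}\dif b .
\end{equation}
Now let $r=s+\tau+\sigma$ with $\sigma>0$. Insert \eqref{eq:condsq}, with $a=\sigma-c$ and test function $P_{c/2}\psi$, in the definition of $\rho_{s+\tau,r}(\psi)$. The first term of \eqref{eq:condsq} produces the part $0<c<\sigma$ of the integral \eqref{eq:rhosr}. In the second term, expand $\rho_{s,s+\tau-b}$ with integration variable $c'$ and put $v=b+c'$. The result is
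\[
 \int_0^\tau\big\langle(P_{\tau-v}Z_s)^2,P_{(\sigma+v)/2}\psi\big\rangle
 \int_0^\sigma\!\!\int_0^v\frac{J(c)J(c')}{4\pi(\sigma+v-c-c')}\dif c'\dif c\dif v .
\]
By \eqref{eq:renewal}, this is the remaining part of \eqref{eq:rhosr}.
\end{proof}

\section{Martingale approximation of the renormalized square}\label{sec:square}

We now show that the martingale of Lemma \ref{le:cond} converges at a polynomial rate. During a short time the flow is nearly independent in distant regions. Spatial averaging then gains a power of the time, which outweighs the loss in \eqref{eq:ball}.

\subsection{Concentration over short times}

The proof of the next lemma confines paths to a tube, a standard localization for polymers; see for instance \cite{CSZ20}.

\begin{lemma}\label{le:conc}
Let $s\ge0$, $0<a\le\tau$ and $\psi\in L^1\cap L^2$. Then $W=\langle(P_aZ_{s+\tau})^2,\psi\rangle$ satisfies
\[
 \big\|W-\E[W\mid\F_s]\big\|_p\le C\tau^{1/4}a^{-\eta}\|\psi\|_* .
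\]
\end{lemma}

\begin{proof}
Put $L=\tau^{1/4}$. We first construct random measures $0\le\SHF''\le\SHF'$ on $\R^2\times\R^2$ such that:
\begin{enumerate}
\item[(a)] $\SHF'$ has the law of $\SHF_{0,\tau}$;
\item[(b)] $\E(\SHF'-\SHF'')(1\otimes f)\le4e^{-L^2/(4\tau)}\int f$ for all $f\ge0$;
\item[(c)] the restrictions of $\SHF''$ to sets $\R^2\times U_i$ are independent whenever the open sets $U_i$ are at mutual distance at least $3L$.
\end{enumerate}
By the Feynman--Kac formula, the fundamental solution in (S3) is $p_\tau(x-y)$ times the average, over Brownian bridges from $x$ to $y$, of a positive weight of mean one. Define a smaller kernel by keeping only the bridges which stay within distance $L$ of $y$. This pair satisfies (b), because a planar Brownian motion leaves $B(0,L)$ before time $\tau$ with probability at most $4e^{-L^2/(4\tau)}$. On $\R^2\times U$ the smaller kernel depends only on the white noise within distance $L+O(\epsilon)$ of $U$, so (c) holds for small $\epsilon$. The first moments give tightness of the pairs. Let $(\SHF',\SHF'')$ be a subsequential limit in law. The ordering and (c) pass to the limit, (b) follows from Fatou's lemma, and (a) is (S3).

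By Lemma \ref{le:ball}, it suffices to prove the estimate with $Z_{s+\tau}^{s,\varepsilon}$ in place of $Z_{s+\tau}$, uniformly in $\varepsilon$. That estimate involves only the law of the independent pair $(Z_s,\SHF_{s,s+\tau})$. So take $(\SHF',\SHF'')$ independent of $Z_s$, and set
\[
 y(u)=\SHF'\big(P_\varepsilon Z_s\otimes p_a(u-\cdot)\big),\qquad
 \tilde y(u)=\SHF''\big(P_\varepsilon Z_s\otimes p_a(u-\cdot)\mathbf 1_{B(u,L)}\big).
\]
Then $0\le\tilde y\le y$. Since $\E P_\varepsilon Z_s\le1$ and $a\le\tau$, property (b) gives $\E[y(u)-\tilde y(u)]\le5e^{-L^2/(4\tau)}$. By the Cauchy--Schwarz inequality,
\[
 \E(y^2-\tilde y^2)^p\le2^p\,\E\big[(y-\tilde y)^{1/2}y^{2p-1/2}\big]
 \le2^p\big(\E[y-\tilde y]\big)^{1/2}\big(\E\,y^{4p-1}\big)^{1/2}.
\]
As $L^2/\tau=\tau^{-1/2}$, the bound \eqref{eq:ball} yields $\|y(u)^2-\tilde y(u)^2\|_p\le C\tau^{1/4}a^{-\eta}$. We may therefore replace $y$ by $\tilde y$.

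Tile the plane by squares $S$ of side $L$, and put $W_S=\int_S\tilde y^2\psi$. Then
\[
 \|W_S\|_p\le Ca^{-\eta}\|\psi\|_{L^1(S)}\le Ca^{-\eta}L\,\|\psi\|_{L^2(S)} .
\]
Divide the squares into $36$ classes according to their coordinates modulo $6$. Within a class, the open $L$-neighbourhoods of the squares are at mutual distance at least $3L$. By (c), the corresponding variables $W_S$ are independent given $Z_s$. Burkholder's and Minkowski's inequalities, applied in each class, give
\[
 \Big\|\sum_S\big(W_S-\E[W_S\mid Z_s]\big)\Big\|_p
 \le C\Big(\sum_S\|W_S\|_p^2\Big)^{1/2}\le Ca^{-\eta}L\,\|\psi\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Convergence and regularity}

We define $\rho_r$ as a martingale limit, and identify it with \eqref{eq:square} afterwards. The exponents below are not optimized.

\begin{lemma}\label{le:rho}
There is an adapted, vaguely continuous process $(\rho_r)_{r>0}$ of Radon measures such that, for $\psi\in L^1\cap L^2$ and $0\le s<r$, we have $\E[\rho_r(\psi)\mid\F_s]=\rho_{s,r}(\psi)$ and
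\begin{equation}\label{eq:rate}
 \|\rho_r(\psi)-\rho_{s,r}(\psi)\|_p\le C(r-s)^{1/5}\|\psi\|_*,
 \qquad\|\rho_r(\psi)\|_p\le C\|\psi\|_* .
\end{equation}
Moreover, let $t\ge t_0>0$, $0<r\le t$ and $\zeta\in\R^2$, and let $\varphi$ be Schwartz. With constants also depending on $t_0$,
\begin{align}
 \|\rho_t(\psi)-\rho_r(\psi)\|_p&\le C(t-r)^{1/10}\|\psi\|_*,\label{eq:holder}\\
 \|\rho_t(\varphi e_\zeta)\|_p&\le C(1+|\zeta|)^{-1/5}.\label{eq:rajchman}
\end{align}
\end{lemma}

The proof of \eqref{eq:rajchman} uses the following elementary estimate, which we will need again in Section \ref{sec:gauss}.

\begin{lemma}\label{le:osc}
For Schwartz $\varphi$, $|\xi|\ge1$ and $0\le\tau\le T$,
\[
 \big|P_\tau(\varphi e_\xi)-e^{-\tau|\xi|^2/2}\varphi e_\xi\big|
 \le C\big(|\xi|^{-1}e^{-\tau|\xi|^2/16}+|\xi|^{-3}\big)\,w .
\]
\end{lemma}

\begin{proof}
Write $\varphi=\int\widehat\varphi(\zeta)e_\zeta\dif\zeta$. The difference equals $e_\xi\int m(\zeta)\widehat\varphi(\zeta)e_\zeta\dif\zeta$, where
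\[
 m(\zeta)=e^{-\tau|\xi+\zeta|^2/2}-e^{-\tau|\xi|^2/2}.
\]
It suffices to bound the $L^1$ norms of the derivatives of $m\widehat\varphi$ of order at most three. On $|\zeta|\le|\xi|/2$, the derivatives of $m$ of orders one to three are $O(|\xi|^{-1}e^{-\tau|\xi|^2/16})$. Since $m(0)=0$, the function $m$ obeys the same bound there with an extra factor $|\zeta|$. On $|\zeta|>|\xi|/2$, the function $m$ and these derivatives are bounded, while each derivative of $\widehat\varphi$ has $L^1$ norm $O(|\xi|^{-3})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:rho}]
Let $0<\delta\le r$. Apply Lemma \ref{le:conc}, with $s=r-\delta$, $\tau=\delta/2$ and $\eta=1/20$, inside the integral that defines $\rho_{r-\delta/2,r}(\psi)$. By the martingale property and \eqref{eq:Jbound},
\[
 \|\rho_{r-\delta/2,r}(\psi)-\rho_{r-\delta,r}(\psi)\|_p
 \le C\delta^{1/4}\|\psi\|_*\int_0^{\delta/2}\frac{J(c)\dif c}{(\delta/2-c)^{1/20}}
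 \le C\delta^{1/5}\|\psi\|_* .
\]
Summing over dyadic scales shows that the martingale converges in $L^p(\P)$ as $s\uparrow r$. Its limit $\rho_r(\psi)$ satisfies the first bound in \eqref{eq:rate}. Taking $s=0$ gives the second.

For \eqref{eq:holder}, put $h=t-r$. By \eqref{eq:rate} we may assume that $h$ is small. Set $\delta=\sqrt h$ and $s=r-\delta$. The bound $|\partial_ap_a|\le Ca^{-1}p_{2a}$ and \eqref{eq:ball} give
\[
 \big\|(P_{a+h}Z_s(u))^2-(P_aZ_s(u))^2\big\|_p\le Ca^{-\eta}\log(1+h/a)\le Ch^{1/2}a^{-1/2-\eta}.
\]
It follows from \eqref{eq:rhosr} and \eqref{eq:Jbound}, with $\eta=1/20$, that
\begin{align*}
 \|\rho_{s,t}(\psi)-\rho_{s,r}(\psi)\|_p
 &\le C\|\psi\|_*\Big(h^{1/2}\int_0^\delta\frac{J(c)\dif c}{(\delta-c)^{1/2+\eta}}
 +\int_\delta^{\delta+h}\frac{J(c)\dif c}{(\delta+h-c)^\eta}\Big)\\
 &\le C\|\psi\|_*\big(h^{1/2}\delta^{-1/2-\eta}+\delta^{-1}h^{1-\eta}\big)
 \le Ch^{1/5}\|\psi\|_* .
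\end{align*}
Two applications of \eqref{eq:rate} now give \eqref{eq:holder}.

Take a countable rational subspace of $C_c(\R^2)$ which contains a cutoff for each ball and approximates every element of $C_c$ uniformly, with supports in a fixed compact set. For $\psi$ in this space, Kolmogorov's criterion gives continuous versions of $r\mapsto\rho_r(\psi)$ on $(0,\infty)$. Almost surely they are linear and positive in $\psi$ for all $r$, so they define a vaguely continuous process of Radon measures. Since $\E\rho_r=\rho_{0,r}$ has bounded density, integration against this measure agrees almost surely with the martingale limit for each $\psi\in L^1\cap L^2$.

For \eqref{eq:rajchman}, we may assume that $|\zeta|$ is large. Set $\delta=1/|\zeta|$ and $s=t-\delta$. The identity $p_a(u-x)p_a(u-x')=p_{2a}(x-x')\,p_{a/2}(u-\frac{x+x'}2)$ shows that
\[
 \rho_{s,t}(\psi)=\iint\Big(\int_0^\delta J(c)\,p_{2(\delta-c)}(x-x')\dif c\Big)
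 P_{\delta/2}\psi\Big(\frac{x+x'}2\Big)Z_s(\mathrm dx)Z_s(\mathrm dx').
\]
By Lemma \ref{le:osc}, $|P_{\delta/2}(\varphi e_\zeta)|\le C|\zeta|^{-1}w\le C|\zeta|^{-1}P_{\delta/2}w$. Hence $|\rho_{s,t}(\varphi e_\zeta)|\le C|\zeta|^{-1}\rho_{s,t}(w)$, and \eqref{eq:rate} completes the proof.
\end{proof}

\subsection{Identification of the quadratic variation}

\begin{proof}[Proof of Theorem \ref{th:qv}]
(1) Fix $\kappa\in(0,1)$. For small $a$ put $\tau=a^\kappa$, $s=t-\tau$ and $W=\langle(P_aZ_t)^2,\psi\rangle$. Lemma \ref{le:conc} with $\eta=\kappa/4$ shows that $W-\E[W\mid\F_s]$ is bounded in $L^2(\P)$ as $a\to0$. The conditional expectation is given by \eqref{eq:condsq}.

Applying \eqref{eq:condsq} from time $0$ gives $\E\langle(P_bZ_s)^2,|\psi|\rangle\le C\log(2+1/b)\|\psi\|_{L^1}$. Thus the first term of $\E[W\mid\F_s]$ has $L^1(\P)$ norm at most $C(1+\kappa\log\frac1a)\|\psi\|_*$. In the second term, $\rho_{s,t-b}(P_{(a+b)/2}\psi)$ tends to $\rho_t(\psi)$ in $L^2(\P)$, uniformly in $0<b<\tau$, by \eqref{eq:rate} and \eqref{eq:holder}. Also $\int_0^\tau(a+b)^{-1}\dif b\sim(1-\kappa)\log\frac1a$. Therefore
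\[
 \limsup_{a\to0}\Big\|\frac{4\pi}{\log(1/a)}W-\rho_t(\psi)\Big\|_1\le C\kappa\|\psi\|_*,
\]
with $C$ independent of $\kappa$. Let $\kappa\to0$. The moments are finite by \eqref{eq:rate}.

(2) It suffices to show that $\rho_t(\psi)>0$ almost surely for each probability density $\psi\in C_c^\infty$. Let $s=t-\delta$. Jensen's inequality in \eqref{eq:rhosr} gives
\[
 \rho_{s,t}(\psi)\ge\int_0^\delta J(c)\,Z_s(P_{\delta-c/2}\psi)^2\dif c .
\]
For $0\le b\le\delta$ we have $|P_b\psi-P_\delta\psi|\le C\delta w$. Also $\|Z_t(\psi)-Z_s(P_\delta\psi)\|_2^2\le C\delta$ by \eqref{eq:cond}. So $Z_s(P_b\psi)^2\to Z_t(\psi)^2$ in $L^1(\P)$ as $\delta\to0$, uniformly in $b\le\delta$. Taking expectations on the event $A=\{\rho_t(\psi)=0\}$ and using \eqref{eq:rate}, we obtain
\[
 \Big(\E\big[\mathbf 1_AZ_t(\psi)^2\big]-o(1)\Big)\int_0^\delta J(c)\dif c\le C\delta^{1/5}.
\]
Since $\int_0^\delta J\sim4\pi/\log(1/\delta)$, this forces $\E[\mathbf 1_AZ_t(\psi)^2]=0$. By (S5), $\P(A)=0$.

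(3) Suppose first that $f\in C_c^\infty$. Divide $[s,t]$ into intervals $[t_i,t_{i+1}]$ of length $h$, and put $D_i=Z_{t_{i+1}}(f)-Z_{t_i}(P_hf)$. These are martingale differences, and
\[
 M_{t_{i+1}}(f)-M_{t_i}(f)-D_i
 =-\frac12\int_{t_i}^{t_{i+1}}\big(Z_r(\Delta f)-\E[Z_r(\Delta f)\mid\F_{t_i}]\big)\dif r .
\]
The right sides are martingale differences with $L^2(\P)$ norm $O(h)$. Hence $\sum_iD_i\to M_t(f)-M_s(f)$ in $L^2(\P)$ as $h\to0$. By \eqref{eq:cond} and Lemma \ref{le:rho},
\[
 \E\Big[\Big(\sum_iD_i\Big)^2\,\Big|\,\F_s\Big]
 =\sum_i\int_{t_i}^{t_{i+1}}\rho_{s,r}\big((P_{t_{i+1}-r}f)^2\big)\dif r
 \longrightarrow\E\Big[\int_s^t\rho_r(f^2)\dif r\,\Big|\,\F_s\Big]
\]
in $L^1(\P)$. Thus $M(f)$ and $M_t(f)^2-\int_0^t\rho_r(f^2)\dif r$ are $(\F_t)$-martingales, which identifies the bracket.

For general $f$, choose $f_k\in C_c^\infty$ with $f_k\to f$ and $\Delta f_k\to\Delta f$ pointwise and boundedly. If $f\in C_c^2$, choose them with supports in a fixed compact set. Otherwise $g$ has compact support, and the measures $\E Z_r$ and $\rho_{0,r}$ have bounded total mass. In both cases dominated convergence gives $M_t(f_k)\to M_t(f)$ in $L^1(\P)$ and $\E\int_0^t\rho_r((f_k-f)^2)\dif r\to0$. So $M_t(f_k)$ is Cauchy in $L^2(\P)$, and the formula for the bracket passes to the limit.
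\end{proof}

\section{Gaussian comparison and convergence}\label{sec:gauss}

From now on $t>0$ is fixed, and constants may depend on it. We write $O_p(\Lambda)$ for a random variable whose $L^p(\P)$ norm is at most $C\Lambda$ for every $p$.

\subsection{The bracket at large frequency}

For Schwartz $f$, the process $N^f_s=Z_s(P_{t-s}f)$, $0\le s\le t$, is a martingale by Lemma \ref{le:cond}. It is continuous when $g\in C_c$, by (S1). For general $g$ it has a continuous version, by monotone approximation of $g$ and Doob's maximal inequality. Formula \eqref{eq:cond}, applied between any two times, and Lemma \ref{le:rho} give the bilinear bracket
\begin{equation}\label{eq:bracket}
 \langle N^f,N^{f'}\rangle_s=\int_0^s\rho_r(P_{t-r}f\,P_{t-r}f')\dif r .
\end{equation}
Define $Y_s(\xi,\varphi)=|\xi|\,N_s^{\varphi e_\xi}$. Then $Y_t(\xi,\varphi)=|\xi|Z_t(\varphi e_\xi)$, and the conjugate of $Y(\xi,\varphi)$ is $Y(-\xi,\overline\varphi)$.

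\begin{lemma}\label{le:bracket}
Let $\varphi,\varphi'$ be Schwartz and $1\le R\le|\xi|,|\xi'|\le2R$. Let $q_r$ be the time derivative of $\langle Y(\xi,\varphi),Y(\xi',\varphi')\rangle_r$, and put $\gamma(\tau)=|\xi||\xi'|e^{-\tau(|\xi|^2+|\xi'|^2)/2}$. Then
\begin{equation}\label{eq:brest}
 \int_0^t\big\|q_r-\gamma(t-r)\,\rho_t(\varphi\varphi'e_{\xi+\xi'})\big\|_p\dif r\le CR^{-1/5}.
\end{equation}
Furthermore $|Y_0(\xi,\varphi)|\le CR^{-2}$ and $\sup_{s\le t}\|Y_s(\xi,\varphi)\|_p\le C$.
\end{lemma}

\begin{proof}
Put $\tau=t-r$. By Lemma \ref{le:osc},
\[
 \big\||\xi||\xi'|P_\tau(\varphi e_\xi)P_\tau(\varphi'e_{\xi'})-\gamma(\tau)\varphi\varphi'e_{\xi+\xi'}\big\|_*
 \le C\big(Re^{-\tau R^2/16}+R^{-1}\big).
\]
By \eqref{eq:rate}, this difference contributes $O(R^{-1})$ to \eqref{eq:brest}. The norm $\|\varphi\varphi'e_{\xi+\xi'}\|_*$ does not depend on the frequencies. So by \eqref{eq:holder}, replacing $\rho_r$ by $\rho_t$ costs at most $C\int_0^\infty\gamma(\tau)\tau^{1/10}\dif\tau\le CR^{-1/5}$. The bound on $Y_0$ follows from Lemma \ref{le:osc}. Since $\int_0^\infty\gamma\le1$, the last claim follows from \eqref{eq:brest} and the Burkholder--Davis--Gundy inequality.
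\end{proof}

For the rest of the paper, $R$ is large and $s=t-1/R$. Write
\[
 X(\xi,\varphi)=\Re Y_t(\xi,\varphi),\qquad V=\rho_t(|\varphi|^2),\qquad V_R=\E[V\mid\F_s]=V+O_p(R^{-1/5}).
\]
For $R\le|\xi|,|\xi'|\le2R$ we have
\begin{equation}\label{eq:moments}
\begin{aligned}
 \E[X(\xi,\varphi)\mid\F_s]&=O_p(R^{-2}),\\
 \operatorname{Var}\big(X(\xi,\varphi)\mid\F_s\big)&=\tfrac12V_R+O_p(R^{-1/5}),\\
 \operatorname{Cov}\big(X(\xi,\varphi),X(\xi',\varphi)\mid\F_s\big)&=O_p\big((1+\min\nolimits_\pm|\xi\pm\xi'|)^{-1/5}\big).
\end{aligned}
\end{equation}
The first line follows from Lemma \ref{le:osc} and \eqref{eq:ball}. For the others, write $2X(\xi,\varphi)=Y_t(\xi,\varphi)+Y_t(-\xi,\overline\varphi)$. Each conditional covariance is a sum of terms $\frac14\E[\int_s^tq_r\dif r\mid\F_s]$, to which we apply \eqref{eq:brest} and \eqref{eq:rajchman}. For the variance we also use that $\int_0^{1/R}\gamma=1+O(e^{-R})$ when $|\xi|=|\xi'|$.

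\subsection{Gaussian comparison and the limit law}

The next lemma is a martingale form of Slepian's interpolation.

\begin{lemma}\label{le:compare}
Fix a finite set $\Phi$ of Schwartz functions. Let $X=(X(\xi_j,\varphi_j))_{j\le n}$, where $\varphi_j\in\Phi$ and $R\le|\xi_j|\le2R$. Let $G$ be a vector which, given $\F_s$, is Gaussian with the same conditional mean and covariance as $X$. Let $F:\R^n\to\R$ be smooth and bounded, with bounded derivatives and $\sum_{j,k}|\partial_{jk}F|\le K$. Then for every $\F_s$-measurable vector $b$,
\[
 \E\,\Big|\E\big[F(X-b)-F(G-b)\mid\F_s\big]\Big|\le CK\,n^{2/p}R^{-1/5},
\]
where $C$ does not depend on $n$, $R$, $F$ or $b$.
\end{lemma}

\begin{proof}
Put $f_j=|\xi_j|\Re(\varphi_je_{\xi_j})$, $N_r=(N_r^{f_j})_{j\le n}$ and $\psi^{jk}_r=P_{t-r}f_j\,P_{t-r}f_k$. Lemma \ref{le:osc} gives
\[
 \max_{j,k}\|\psi_r^{jk}\|_*\le C\big(R^2e^{-(t-r)R^2/8}+R^{-4}\big),
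\]
and the right side has bounded integral over $r\in[s,t]$. For $\varepsilon>0$ and $s\le r\le t$, define
\[
 \Sigma^{jk}_r=\varepsilon\mathbf 1_{j=k}+\int_r^t\rho_{s,v}(\psi^{jk}_v)\dif v .
\]
These matrices are $\F_s$-measurable. They are positive definite because the measures $\rho_{s,v}$ are positive. By \eqref{eq:cond}, $\Sigma_s-\varepsilon I$ is the conditional covariance of $X=N_t$.

Let $U(\Sigma,x)$ be the expectation of $F$ under the Gaussian law with mean $x$ and covariance $\Sigma$. The derivative of $U$ in the direction of a symmetric matrix $A$ is $\frac12\sum_{j,k}A^{jk}\partial_{jk}U$, where $\partial_{jk}$ acts on $x$. Also $\sum_{j,k}|\partial_{jk}U|\le K$. By It\^o's formula and \eqref{eq:bracket}, the process $U(\Sigma_r,N_r-b)$ is the sum of a true martingale and a drift with density
\[
 \frac12\sum_{j,k}\partial_{jk}U(\Sigma_r,N_r-b)\,(\rho_r-\rho_{s,r})(\psi_r^{jk}).
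\]
By \eqref{eq:rate}, the expected total variation of this drift is at most
\[
 \frac K2\int_s^t\E\max_{j,k}\big|(\rho_r-\rho_{s,r})(\psi_r^{jk})\big|\dif r
 \le CKn^{2/p}R^{-1/5}\int_s^t\max_{j,k}\|\psi_r^{jk}\|_*\dif r .
\]
As $\varepsilon\to0$, the values of the process at $r=t$ and $r=s$ converge boundedly to $F(X-b)$ and $\E[F(G-b)\mid\F_s]$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Let $A\in\F_{s_0}$ for some $s_0<t$. Apply Lemma \ref{le:compare} with $n=1$, $R=|\xi|$ and $F=\cos,\sin$. By \eqref{eq:moments},
\[
 \E\big[\mathbf 1_Ae^{iX(\xi,\varphi)}\big]\xrightarrow[|\xi|\to\infty]{}\E\big[\mathbf 1_Ae^{-\rho_t(|\varphi|^2)/4}\big].
\]
By approximation, $\mathbf 1_A$ may be replaced by any bounded variable measurable with respect to $\F_{t-}=\sigma(\bigcup_{s_0<t}\F_{s_0})$. Both $X(\xi,\varphi)$ and $\rho_t(|\varphi|^2)$ are $\F_{t-}$-measurable. Conditioning on $\F_{t-}$ therefore extends the convergence to every event $A$.

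Finally take $\varphi=\sum_j\overline{z_j}\varphi_j$ with $z\in\mathbb C^m$. Then $e^{-\rho_t(|\varphi|^2)/4}$ is the conditional expectation of $\exp(i\Re\sum_j\overline{z_j}\,\mathcal W_j)$ given the flow. The theorem follows from L\'evy's continuity theorem.
\end{proof}

\subsection{The largest coefficient}

To compare maxima we use the smooth maximum, as in \cite{Cha,CCK}. Suppose that $3\le n\le CR^3$, and put
\[
 S(x)=\frac1{\log n}\log\sum_{j\le n}e^{x_j\log n},
 \qquad\text{so that}\qquad\max_jx_j\le S(x)\le\max_jx_j+1 .
\]
Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $\sum_j|\partial_jS|=1$ and $\sum_{j,k}|\partial_{jk}S|\le2\log n$, Lemma \ref{le:compare} applies to $F=\chi\circ S$ with $K\le C\log n$. Taking $p=120$, we obtain for every real $\F_s$-measurable $b$
\begin{equation}\label{eq:max}
\begin{aligned}
 \P(\max\nolimits_jX_j>b+2)&\le\P(\max\nolimits_jG_j>b)+CR^{-1/10},\\
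 \P(\max\nolimits_jX_j\le b)&\le\P(\max\nolimits_jG_j\le b+2)+CR^{-1/10}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of \eqref{eq:lil}]
Let $R$ run through the sequence $2^{k/2}$. Put
\[
 A_R=\{\xi:R\le|\xi|\le\sqrt2R\},\qquad Y^*_R=\sup_{\xi\in A_R}|Y_t(\xi,\varphi)| .
\]
Every annulus in \eqref{eq:lil} contains one of the $A_R$ and is covered by three of them. It therefore suffices to show that $Y_R^*/\sqrt{\log R}\to\sqrt{2V}$ almost surely. Along our sequence every negative power of $R$ is summable, and in particular $V_R\to V$ almost surely. Fix $\kappa\in(0,1/2)$ and put $\epsilon_R=R^{-\kappa/10}$.

\emph{Upper bound.} Let $\Lambda$ be a maximal $R^{-\kappa}$-separated subset of $A_R$. The function $\xi\mapsto Z_t(\varphi e_\xi)$ is smooth, and its derivatives have the same form with $\varphi$ replaced by $(ix)^\alpha\varphi$. By Lemma \ref{le:bracket}, each of them is $O_p(1/R)$ within a bounded distance of $A_R$. Cover the unit neighbourhood of $A_R$ by $O(R^2)$ unit discs, and use the Sobolev embedding $W^{1,p}\subset L^\infty$, $p>2$, on each. The probability that the gradient exceeds $R^{\kappa-1}$ somewhere in this neighbourhood is then at most $CR^{2-\kappa p}$. Taking $p$ large, we see that almost surely, for all large $R$,
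\begin{equation}\label{eq:net}
 Y^*_R\le(1+R^{-1})\max_{\xi\in\Lambda}|Y_t(\xi,\varphi)|+2 .
\end{equation}

Fix an integer $m\ge3$. Let $X$ list the variables $X(\xi,\omega\varphi)$ with $\xi\in\Lambda$ and $\omega^m=1$. Then $n\asymp R^{2+2\kappa}$ and
\[
 \max_jX_j\ge\cos(\pi/m)\max_{\xi\in\Lambda}|Y_t(\xi,\varphi)| .
\]
Use \eqref{eq:moments}, Markov's inequality with a high moment, and a union bound. Outside an $\F_s$-measurable event of probability $O(1/R)$, all conditional means are at most $1$ in modulus, and all conditional variances are within $\epsilon_R$ of $V_R/2$. Choose
\[
 b=1+\sqrt{(1+\kappa)(V_R+2\epsilon_R)\log n}.
\]
The Gaussian tail bound gives $\P(\max_jG_j>b)\le n^{-\kappa}+O(1/R)$. By \eqref{eq:max}, \eqref{eq:net} and the Borel--Cantelli lemma,
\[
 \limsup_R\frac{Y^*_R}{\sqrt{\log R}}\le\frac{1+\kappa}{\cos(\pi/m)}\sqrt{2V}\qquad\text{almost surely.}
\]

\emph{Lower bound.} Let $\xi_1,\dots,\xi_n$ be the points of $A_R\cap R^\kappa\mathbb Z^2$ whose first coordinate is at least $R/2$, and let $X_j=X(\xi_j,\varphi)$. Then $n\asymp R^{2-2\kappa}$, and $|\xi_j\pm\xi_k|\ge R^\kappa$ for $j\ne k$. We use \eqref{eq:moments} as before. Outside an $\F_s$-measurable event of probability $O(1/R)$, the means and variances obey the same bounds, and all off-diagonal covariances are at most $\epsilon_R$ in modulus.

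On this good event, the centred vector $G^\circ=G-\E[G\mid\F_s]$ satisfies
\[
 \E[(G_j^\circ-G_k^\circ)^2\mid\F_s]\ge V_R-4\epsilon_R\qquad(j\ne k).
\]
Let $a_n\sim\sqrt{2\log n}$ be the expected maximum of $n$ independent standard real normal variables. The Sudakov--Fernique inequality gives
\[
 \E[\max\nolimits_jG_j^\circ\mid\F_s]\ge a_n\sqrt{(V_R-4\epsilon_R)_+/2}.
\]
By Gaussian concentration, this maximum falls at least $u$ below its conditional mean with conditional probability at most $e^{-u^2/(V_R+2\epsilon_R)}$. Choose
\[
 b=a_n\sqrt{(V_R-4\epsilon_R)_+/2}-\kappa\sqrt{(V_R+2\epsilon_R)\log R}-3 .
\]
Then $\P(\max_jG_j\le b+2)\le R^{-\kappa^2}+O(1/R)$. By \eqref{eq:max} and the Borel--Cantelli lemma,
\[
 \liminf_R\frac{Y^*_R}{\sqrt{\log R}}\ge\big(\sqrt{2-2\kappa}-\kappa\big)\sqrt V\qquad\text{almost surely.}
\]
Letting $\kappa\to0$ and $m\to\infty$ along sequences completes the proof.
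\end{proof}

\subsection{The energy of dyadic annuli}

\begin{proof}[Proof of \eqref{eq:energy}]
Write $Y(\xi)=Y(\xi,\varphi)$ and $I_\xi=\int_0^t\overline{Y_r(\xi)}\dif Y_r(\xi)$. For $R\le|\xi|\le2R$, It\^o's formula and Lemma \ref{le:bracket} give
\[
 |Y_t(\xi)|^2=V+2\Re I_\xi+O_p(R^{-1/5}).
\]
Let $\xi'$ lie in the same annulus, and let $q_r$ be the derivative of $\langle Y(\xi),\overline{Y(\xi')}\rangle_r$. By the It\^o isometry, H\"older's inequality, Lemma \ref{le:bracket} and \eqref{eq:rajchman},
\[
 \big|\E[I_\xi\overline{I_{\xi'}}]\big|
 \le\int_0^t\|Y_r(\xi)\|_4\|Y_r(\xi')\|_4\|q_r\|_2\dif r
 \le C(1+|\xi-\xi'|)^{-1/5}.
\]
The measure $|\xi|^{-2}\dif\xi$ gives the annulus mass $2\pi\log2$. Against two copies of this measure, the last bound has integral $O(R^{-1/5})$. Hence
\[
 \Big\|\int_{R\le|\xi|\le2R}|Z_t(\varphi e_\xi)|^2\dif\xi-2\pi\log2\;V\Big\|_2\le CR^{-1/10}.
\]
The Borel--Cantelli lemma along $R=2^k$ gives \eqref{eq:energy}, and completes the proof of Theorem \ref{th:decay}.
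\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{th:qv}, $0<\rho_t(\varphi^2)<\infty$ almost surely. By \eqref{eq:lil}, $\widehat\mu(\xi)=O(|\xi|^{-1}\sqrt{\log|\xi|})$ as $|\xi|\to\infty$. This gives (1), and shows that $\mu*\mu\in H^\alpha$ for $\alpha<1$. It also gives (4), since the Fourier transform of a projection of $\mu$ is the restriction of $\widehat\mu$ to a line.

Up to its low-frequency part, the norm of $B^0_{2,q}$ is equivalent to the $\ell^q$ norm of the square roots of the integrals in \eqref{eq:energy}. These have a finite positive limit, which proves (2). Finally, by \eqref{eq:energy} and the Cauchy--Schwarz inequality, the integrals of $|\xi|^2|\widehat\mu(\xi)|^4$ over large dyadic annuli are bounded away from zero. Thus $\mu*\mu\notin H^1$.
\end{proof}

\end{document}
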